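\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{SW}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\spinct}{\mathfrak{t}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\cm}{\cdot}
\newcommand{\HMhat}{\widehat{HM}}
\newcommand{\HMbar}{\overline{HM}}

\title[Whitehead Doubles and Exotic $\R^4$'s]{Whitehead Doubles and Exotic $\R^4$'s in Seiberg-Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
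We show that the positive Whitehead double of the right-handed trefoil, which
is topologically slice, bounds no null-homologous smooth disk in any closed
four-manifold with $b_2^+>1$ and a non-zero Seiberg-Witten invariant. It
follows that there is an exotic $\R^4$ with a compact subset which embeds in no
such manifold, and in particular in no closed symplectic four-manifold with
$b_2^+>1$. Earlier obstructions of this kind required $b_2^+\equiv 3\pmod 4$.
For the proof, we construct a concordance from the double to the trefoil in a
blow-up of $S^3\times[0,1]$, and then apply the recent simple type theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

The purpose of this paper is to give a topologically slice knot whose smooth
non-sliceness persists in every four-manifold with a non-zero Seiberg-Witten
invariant.

The question of which knots bound null-homologous disks in an indefinite
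four-manifold was studied by Manolescu, Marengon and Piccirillo~\cite{MMP}.
Iida, Mukherjee and Taniguchi~\cite{IMT} showed that a knot with positive
maximal Thurston-Bennequin number bounds no such disk in a closed symplectic
four-manifold with $b_1=0$ and $b_2^+\equiv 3\pmod 4$. This applies to many
topologically slice knots. The result was sharpened by
Baraglia~\cite{Baraglia}, by Iida, Konno and Taniguchi~\cite{IKT}, and most
recently by Nakamura and Qin~\cite{NQ}. These arguments all use the
Bauer-Furuta invariant. When $b_1=0$, they need an odd Seiberg-Witten invariant
and the congruence on $b_2^+$, which are the conditions in Bauer's
non-vanishing theorem for connected sums~\cite{Bauer}. They leave open whether
any topologically slice knot is obstructed when $b_2^+\equiv 1\pmod 4$, for
instance in the elliptic surface $E(3)$. We show that a single knot is
obstructed with neither condition imposed.

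We first fix some notation. Manifolds are smooth, connected and oriented, and
embeddings are smooth, unless we say otherwise. Let $X$ be a closed
four-manifold with $b_2^+(X)>1$. For a $\SpinC$ structure $\spinc$ on $X$, set
$$d(\spinc)=\frac{c_1(\spinc)^2-2\chi(X)-3\sigma(X)}{4}.$$
We write $\SW_X(\spinc)\in\Z$ for the Seiberg-Witten invariant. It is the
pairing of the moduli space with the $d(\spinc)/2$-th power of the point class
$U$, and it is zero if $d(\spinc)$ is odd or negative. We call $\spinc$ a
{\em basic class} if $\SW_X(\spinc)\neq 0$. By a theorem of
Taubes~\cite{Taubes}, $X$ has a basic class if it is symplectic.

Let $X^\circ$ be the complement of an open ball in $X$, and identify its
oriented boundary with $S^3$. A properly embedded disk $D\subset X^\circ$ has a
class $[D]\in H_2(X^\circ,\partial X^\circ)\cong H_2(X)$. A knot is
{\em H-slice} in $X$ if it bounds a disk with $[D]=0$, and {\em $k$-slice} in
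$X$ if it bounds a disk with $[D]\cm[D]=-k$. We denote the right-handed trefoil
by $T$, and the $t$-twisted Whitehead double of a knot $J$, with positive
clasp, by $\Wh_t(J)$. In our convention $T$ is the $(-1)$-twisted double of the
unknot. The knots $\Wh_0(J)$ have Alexander polynomial one, so they are
topologically slice~\cite{FQ}.

The simplest form of our result is the following.

\begin{theorem}
\label{thm:HSlice}
Let $X$ be a closed four-manifold with $b_2^+(X)>1$ which has a basic class.
Then $\Wh_0(T)$ is not H-slice in $X$.
\end{theorem}

Since the knot does not depend on $X$, the obstruction can be put inside one
exotic $\R^4$.

\begin{theorem}
\label{thm:Exotic}
There is a smooth manifold $\mathcal R$ homeomorphic to $\R^4$, and a compact,
simply-connected, codimension zero submanifold $Q\subset\mathcal R$, with the
following property. With either orientation, $Q$ embeds in no closed
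four-manifold which has $b_2^+>1$ and a basic class. In particular, $Q$ embeds
in no closed symplectic four-manifold with $b_2^+>1$.
\end{theorem}

Both theorems come from an inequality which holds for a larger family of knots.
Write $J\succeq T$ if $J$ can be turned into $T$ by a sequence of crossing
changes, each of which makes a positive crossing negative. This is clearly the
case for the torus knots $T_{2,2n+1}$ with $n\geq 1$. It holds for every
non-trivial positive knot, see~\cite{PT}.

\begin{theorem}
\label{thm:Inequality}
Let $X$ be a closed four-manifold with $b_2^+(X)>1$, and let $\spinc$ be a
basic class. Let $J\succeq T$ and $t\leq 1$. If $\Wh_t(J)$ bounds a disk
$D\subset X^\circ$ with $[D]\cm[D]\geq -6$, then
\begin{equation}
\label{eq:Inequality}
|\langle c_1(\spinc),[D]\rangle|+[D]\cm[D]\leq -2.
\end{equation}
In particular, $\Wh_t(J)$ is not $k$-slice in $X$ for any $k\leq 1$.
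\end{theorem}

\begin{remark}
The last assertion is the conclusion which~\cite[Theorem~1.2]{NQ} gives for a
knot of maximal Thurston-Bennequin number one, when $X$ is symplectic with
$b_1=0$ and $b_2^+\equiv 3\pmod 4$. Theorem~\ref{thm:Inequality} removes these
hypotheses on $X$, but only for the knots in its statement. We do not prove a
Thurston-Bennequin inequality for arbitrary knots.
\end{remark}

Theorem~\ref{thm:Inequality} has three ingredients. The first, which is the
main construction of the paper, is purely topological. Let
$$W_k=(S^3\times[0,1])\#k\CPbar,$$
and let $e_1,\dots,e_k$ be the exceptional classes in
$H_2(W_k,\partial W_k)\cong H_2(W_k)$. An annulus {\em from $K_0$ to $K_1$} is
a properly embedded annulus in $W_k$ which meets $S^3\times\{i\}$ in $K_i$ for
$i=0,1$.

\begin{theorem}
\label{thm:Annulus}
Let $J\succeq T$ and $t\leq 1$. For some $k\geq 2$, there is an annulus in
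$W_k$ from $\Wh_t(J)$ to $T$ whose homology class is $\pm(e_1+e_2)$.
\end{theorem}

The point is that only two exceptional classes occur, and that each has
multiplicity one. The second ingredient is a relation between Seiberg-Witten
invariants, induced by a disk bounded by the trefoil.

\begin{theorem}
\label{thm:Relation}
Let $X$ be a closed four-manifold with $b_2^+(X)>1$, and let $\spinc$ be a
basic class. Suppose that $T$ bounds a disk $D\subset X^\circ$ with
$$[D]\cm[D]\geq -8\qquad\text{and}\qquad
|\langle c_1(\spinc),[D]\rangle|+[D]\cm[D]\geq 0.$$
Then there is a closed four-manifold $X'$, with the same $b_1$ and $b_2^+$ as
$X$, and a $\SpinC$ structure $\spinc'$ on $X'$, for which
$$d(\spinc')>d(\spinc)\qquad\text{and}\qquad
\SW_{X'}(\spinc')=\pm\SW_X(\spinc).$$
\end{theorem}

The third ingredient is the recent solution of the simple type conjecture,
which we quote.

\begin{theorem}[\cite{SimpleType}]
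\label{thm:SimpleType}
If $X$ is a closed four-manifold with $b_2^+(X)>1$, then $d(\spinc)=0$ for
every basic class $\spinc$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:SimpleType} is taken from a recent preprint, and
Theorems~\ref{thm:HSlice}--\ref{thm:Inequality} depend on it. When $b_1(X)=0$,
we use it only for manifolds with $b_1=0$. Theorems~\ref{thm:Annulus}
and~\ref{thm:Relation} are independent of it.
\end{remark}

We also use the blow-up formula of Fintushel and Stern~\cite{FSblowup}, in the
following form. Given $\spinc$ on $X$ and any choice of signs, there is a
$\SpinC$ structure $\widehat\spinc$ on $X\#k\CPbar$ which agrees with $\spinc$
on $X^\circ$ and has $\langle c_1(\widehat\spinc),e_i\rangle=\pm1$ for each
$i$. It satisfies $d(\widehat\spinc)=d(\spinc)$, and its invariant is
$\pm\SW_X(\spinc)$.

\vskip0.3cm
\noindent{\bf Theorems~\ref{thm:Annulus}, \ref{thm:Relation}
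and~\ref{thm:SimpleType} $\Rightarrow$ Theorem~\ref{thm:Inequality}.}
Suppose that Inequality~\eqref{eq:Inequality} fails. Its left-hand side is
even, because $c_1(\spinc)$ is characteristic, so it is non-negative. Attach
$W_k$ to $X^\circ$, and attach the annulus of Theorem~\ref{thm:Annulus} to $D$.
The result is a disk $\widehat D$ bounded by $T$ in $(X\#k\CPbar)^\circ$, with
$[\widehat D]=[D]\pm(e_1+e_2)$. Thus
$$[\widehat D]\cm[\widehat D]=[D]\cm[D]-2\geq -8.$$
For a suitable choice of signs, the blow-up formula gives a basic class
$\widehat\spinc$ with
$$|\langle c_1(\widehat\spinc),[\widehat D]\rangle|
=|\langle c_1(\spinc),[D]\rangle|+2.$$
So Theorem~\ref{thm:Relation} applies to $\widehat D$ and $\widehat\spinc$. It
produces a basic class of positive dimension on a manifold with $b_2^+>1$,
which contradicts Theorem~\ref{thm:SimpleType}.

Finally, Inequality~\eqref{eq:Inequality} forces $[D]\cm[D]\leq -2$, and this
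is the last assertion of the theorem. \hfill$\Box$
\vskip0.3cm

Theorem~\ref{thm:HSlice} is the case $J=T$, $t=0$, $[D]=0$.

The paper is organized as follows. Section~\ref{sec:Examples} contains
examples, which show that the inequality is sharp and that the hypothesis on
$b_2^+$ cannot be dropped from it. In Section~\ref{sec:Exotic} we deduce
Theorem~\ref{thm:Exotic}. The annulus of Theorem~\ref{thm:Annulus} is built in
Section~\ref{sec:Annulus}, by adding a rim torus to a vanishing disk in the
Milnor fiber of a tacnode. In Section~\ref{sec:Relation} we prove
Theorem~\ref{thm:Relation}.

\section{Examples}
\label{sec:Examples}

Throughout this section $K=\Wh_t(J)$, with $J\succeq T$ and $t\leq 1$.

We recall how double points are removed, see~\cite{GS}. Blowing up a double
point of an immersed surface, that is, summing with $\CPbar$ there, separates
the two sheets. This changes the homology class by twice the exceptional class
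if the double point is positive, and leaves the class unchanged if it is
negative. If we sum with $\CP$ instead, the two signs exchange roles.

\subsection{Sharpness}
Changing one positive crossing in the clasp unknots $K$. So $K$ bounds an
immersed disk in $B^4$ with one double point, which is positive. For any $X$,
it therefore bounds an embedded disk $D$ in $(X\#\CPbar)^\circ$ with
$[D]=\pm 2e_1$. If $\spinc$ is a basic class of $X$, then
$$|\langle c_1(\widehat\spinc),[D]\rangle|+[D]\cm[D]=2-4=-2.$$
Thus equality occurs in Inequality~\eqref{eq:Inequality}.

\subsection{The hypothesis on $b_2^+$}
\label{subsec:BPlus}
The same immersed disk shows that $K$ is H-slice in $\CP$, which is symplectic
and has $b_2^+=1$. It follows that $K$ is H-slice in every manifold with a
$\CP$ summand.

\subsection{Homeomorphic pairs}
Let $X$ be a closed, simply-connected, non-spin four-manifold with
$b_2^+(X)>1$ and a basic class. By the theorems of Donaldson and Freedman, $X$
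is homeomorphic to a manifold $X_0=\#a\CP\#b\CPbar$ with $a>1$. By
Subsection~\ref{subsec:BPlus} and Theorem~\ref{thm:Inequality}, the
topologically slice knots $\Wh_0(J)$ with $J\succeq T$ are H-slice in $X_0$ and
are not H-slice in $X$. Among them are the doubles of the torus knots
$T_{2,2^n-1}$ for $n\geq 2$, which Hedden and Kirk~\cite{HK} proved to be
linearly independent in the concordance group. One may take $X=E(2m+1)$ for any
$m\geq 1$, in which case $b_2^+(X)=4m+1$.

\subsection{Links}
The argument of~\cite[Theorem~4.1]{NQ} now applies with no congruence
condition.

\begin{cor}
Let $X$ be a closed four-manifold with $b_2^+(X)>1$ which has a basic class.
The split union of $b_2^-(X)+1$ copies of $\Wh_0(T)$ is topologically slice,
but it does not bound disjoint smooth disks in $X^\circ$, in any homology
classes.
\end{cor}

\begin{proof}
The classes of such disks would be pairwise orthogonal, since the linking
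numbers vanish. Each would have negative square, by
Theorem~\ref{thm:Inequality}. So they would span a negative definite subspace
of dimension $b_2^-(X)+1$.
\end{proof}

\section{From Disks to Exotic $\R^4$'s}
\label{sec:Exotic}

Let $X_n(K)$ be the four-manifold obtained by attaching a two-handle to $B^4$
along $K$ with framing $n$. Suppose that $K$ bounds a disk $D\subset X^\circ$
with $[D]\cm[D]=-n$. Then the union of the deleted ball and a tubular
neighborhood of $D$ is a copy of $-X_n(K)$, and its second homology is
generated by $[D]$. Conversely, if $-X_n(K)$ embeds in $X$, preserving
orientations, then the core of the handle shows that $K$ is $n$-slice in $X$.

The passage from a topologically slice knot to an exotic $\R^4$ is a well-known
construction, see~\cite[Section~9.4]{GS}. We apply it to both orientations at
once.

\vskip0.3cm
\noindent{\bf Proof of Theorem~\ref{thm:Exotic}.}
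Let $K=\Wh_0(T)$. It bounds a locally flat disk in $B^4$, and this disk has a
normal bundle~\cite{FQ}. Hence $X_0(K)$ and $-X_0(K)$ have disjoint,
orientation-preserving topological embeddings in $\R^4$, with collared
boundaries. The complement of their interiors is a connected, non-compact
topological four-manifold, so it has a smooth
structure~\cite[Section~8.2]{FQ}. Since three-manifolds have unique smoothings,
we can glue this structure to those of the two traces. Call the resulting
smooth manifold $\mathcal R$, and let $Q\subset\mathcal R$ be a boundary
connected sum of the two traces along an arc.

Suppose that $Q$ embeds in $X$, with either orientation. Then $-X_0(K)$ embeds
in $X$ preserving orientations, so $K$ is $0$-slice in $X$. If $b_2^+(X)>1$ and
$X$ has a basic class, this contradicts Theorem~\ref{thm:Inequality}.
\hfill$\Box$
\vskip0.3cm

\begin{remark}
Since $Q$ is simply-connected, an embedding of $Q$ lifts to every covering
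space. So $Q$ also fails to embed in a closed symplectic four-manifold which
has a finite cover with $b_2^+>1$. As $1-b_1+b_2^+$ is multiplicative under
finite covers, this includes every closed symplectic four-manifold with
$b_1=0$ which has a non-trivial finite cover.
\end{remark}

\section{The Annulus}
\label{sec:Annulus}

To construct the annulus, we find a genus one surface $F$ bounded by $T$ in a
blow-up of the four-ball, and a smaller four-ball which contains the handle of
$F$. The smaller ball meets $F$ in a surface bounded by a Whitehead double. We
begin with a criterion for recognizing such balls.

Let $S$ be an oriented surface in a four-manifold $V$. Let $a,b\subset S$ be
simple closed curves in the interior of $V$ which meet transversally in one
point. Their regular neighborhood $S_0\subset S$ is a once-punctured torus. Fix
a tubular neighborhood $S_0\times D^2$.

\begin{defn}
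A {\em cap} for $a$ is an embedded disk with boundary $a$, whose interior
misses $S$, and which meets $S_0\times D^2$ in the product of $a$ with a radius
of $D^2$. Its {\em framing} is its self-intersection number, computed with the
boundary pushed off along $S$.

A {\em cap knotted by $J$} consists of a four-ball $B$ which is disjoint from
$S\cup(S_0\times D^2)$, together with an annulus in the complement of the
interior of $B$ which joins $a$ to a copy of $J$ in $\partial B$. We require
the annulus to meet $S$ and $S_0\times D^2$ as a cap does. The framing is
computed as before, after filling in $J$ with any oriented surface in $B$.
\end{defn}

Here $\partial B$ is oriented as the boundary of $B$. A cap gives a cap knotted
by the unknot, with the same framing, if we take $B$ to be a small ball about
an interior point.

\begin{lemma}
\label{lemma:Ball}
Suppose that $a$ has a cap knotted by $J$ with framing $t$, that $b$ has a cap
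with framing $-1$, and that the two caps meet only at the point $a\cap b$. Then
every neighborhood of the union of $S_0$ and the caps contains a four-ball $B'$
such that $B'\cap S=S_0$, the surface $S_0$ is properly embedded in $B'$, and
$\partial S_0\subset\partial B'$ is the knot $\Wh_t(J)$.
\end{lemma}

\begin{proof}
Shrink $D^2$ if necessary. Let $B'$ be the union of $S_0\times D^2$, the ball
$B$, and thin neighborhoods of the annulus and of the cap for $b$. Then
$B'\cap S=S_0$.

The manifold $S_0\times D^2$ is a four-ball with two one-handles. It is
described by the usual Kirby diagram for $T^2\times D^2$ with the two-handle
omitted, see~\cite{GS}. Thus the two dotted circles and the knot
$\partial S_0\times\{0\}$ form the Borromean rings. The curves in which the two
caps meet $S_0\times\partial D^2$ are meridians of the two dotted circles, and
the framings induced by $S_0$ are their zero-framings.

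The neighborhood of the annulus consists of a one-handle, which joins $B$ to
$S_0\times D^2$, and a two-handle. So $B'$ is obtained from $S_0\times D^2$ by
attaching two two-handles. One is attached along the connected sum of the first
meridian with $J$, with framing $t$. The other is attached along the second
meridian, with framing $-1$. Each cancels a one-handle, so $B'$ is a ball.

Cancelling the second pair of handles turns $\partial S_0\times\{0\}$ and the
first dotted circle into a Whitehead link. Cancelling the first pair then ties
the two strands which pass through that dotted circle into $J$, with framing
$t$. The result is a $t$-twisted double of $J$. The sign of its clasp does not
depend on $J$ or $t$. When $J$ is the unknot and $t=-1$, the ball $B'$ is the
Lefschetz fibration with fiber $S_0$ and vanishing cycles $a$ and $b$, whose
binding is $T$. Hence the clasp is positive.
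\end{proof}

Next we construct the surface $F$.

\begin{lemma}
\label{lemma:Surface}
In $V=B^4\#2\CPbar$ there is a properly embedded, connected, oriented surface
$F$ of genus one, with $\partial F=T$ and $[F]=-e_1-e_2$, which has the
following properties.
\begin{enumerate}
\item There are simple closed curves $b,a,b'\subset F$, where $b$ and $b'$ are
disjoint and $a$ meets each of them transversally once. They bound disks
$\Delta_b,\Delta_a,\Delta_{b'}$ whose interiors are disjoint from each other and
from $F$. Each disk has self-intersection number $-1$ when its boundary is
pushed off along $F$.
\item There is a sphere $E$ of square $-1$ which misses these three disks and
meets $F$ transversally in one point $x_0$.
\item There is an arc $\gamma\subset F$ from $x_0$ to a point $x_1\in b'$,
which meets $a\cup b\cup b'$ only at $x_1$, and $x_1\notin a$.
\item Let $G\subset F$ be a regular neighborhood of
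$a\cup b\cup b'\cup\gamma$. It has a tubular neighborhood $G\times D^2$ which
meets $E$ in $\{x_0\}\times D^2$, and which meets $\Delta_c$ in $c\times r_c$
for $c=b,a,b'$. Here $r_b,r_a,r_{b'}$ are three distinct radii of $D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\{y^2=x^3\}\subset B^4$ is a singular disk bounded by $T$. Blow up
the origin. In the chart $y=xv$, the proper transform is $\{x=v^2\}$ and the
exceptional curve is $\{x=0\}$. So these curves are smooth, and they meet in a
single point $z$, which is a tacnode of their union. Now blow up a point of the
exceptional curve other than $z$. Let $E$ be the new exceptional curve, and let
$C_1$ and $C_2$ be the proper transforms of the first exceptional curve and of
the cuspidal curve. Then $C_1$ is a sphere and $C_2$ is a disk, with
$$[C_1]=e_1-e_2\qquad\text{and}\qquad[C_2]=-2e_1.$$
The sphere $E$ meets $C_1$ transversally once, and misses $C_2$.

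Choose a Milnor ball $B_z$ about $z$ which is disjoint from $E$. Inside $B_z$,
replace $C_1\cup C_2$ by the Milnor fiber $M$ of the tacnode, and call the
result $F$. The surface $M$ is the fiber of the torus link $T_{2,4}$. It is a
twice-punctured torus, obtained by plumbing three positive Hopf bands in a row.
We get $F$ by attaching a disk to one boundary component of $M$ and an annulus
to the other. So $F$ has genus one, boundary $T$, and class
$[C_1]+[C_2]=-e_1-e_2$.

Let $b,a,b'$ be the cores of the three Hopf bands. The ball $B_z$ is a
Lefschetz fibration with fiber $M$ and these vanishing cycles. That is, it is
obtained from $M\times D^2$ by attaching two-handles along $b$, $a$ and $b'$,
in three distinct fibers over $\partial D^2$, with framing $-1$ relative to the
fiber~\cite[Section~8.2]{GS}. We take $\Delta_b,\Delta_a,\Delta_{b'}$ to be the
cores of these handles, extended radially to $M\times\{0\}$. This gives (1) and
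(2).

The complement of $a\cup b\cup b'$ in $M$ consists of collars of the two
boundary components, and each of them is adjacent to $b'$. The point $x_0$ lies
in the disk attached to one of these components. This gives (3). For (4),
extend the product structure on $M\times D^2$ along $\gamma$, in such a way
that $E$ meets the tubular neighborhood in a normal fiber.
\end{proof}

The disk $\Delta_a$ has framing $-1$. We now raise this framing to $+1$, at the
cost of knotting the cap by a trefoil. To do so we use a rim torus of $F$, in
the sense of Fintushel and Stern~\cite{FSrim}.

\begin{prop}
\label{prop:Cap}
The curve $a\subset F$ has a cap knotted by $T$, with framing $+1$, which meets
$\Delta_b$ only at the point $a\cap b$.
\end{prop}

\begin{proof}
Let $D'\subset D^2$ be the disk of radius $1/2$, and let $p_c$ be the point
where $r_c$ meets $\partial D'$. Consider the torus
$$R=b'\times\partial D'\subset G\times D^2.$$
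It has trivial normal bundle. It misses $F$, and it misses $\Delta_b$ because
$b\cap b'=\emptyset$. It meets $\Delta_a$ transversally in the single point
$(a\cap b')\times\{p_a\}$. Orient $R$ so that this intersection is positive,
and resolve it. We obtain an embedded once-punctured torus $A$ with boundary
$a$. When its boundary is pushed off along $F$, its self-intersection number is
\begin{equation}
\label{eq:Framing}
\Delta_a\cm\Delta_a+2\,\Delta_a\cm R+R\cm R=-1+2+0=1.
\end{equation}

The two curves
$$\beta=b'\times\{p_{b'}\}\qquad\text{and}\qquad
\mu=\{x_1\}\times\partial D'$$
lie on $R$ and meet transversally once. Neither passes through the resolved
point, since $p_a\neq p_{b'}$ and $x_1\notin a$. So both lie on $A$. They bound
the disks
\begin{align*}
\Gamma_\beta&=\Delta_{b'}-\big(b'\times\operatorname{int}D'\big),\\
\Gamma_\mu&=\big(\gamma\times\partial D'\big)\cup
\big(E-(\{x_0\}\times\operatorname{int}D')\big),
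\end{align*}
where we smooth the corner of $\Gamma_\mu$. By Lemma~\ref{lemma:Surface}, these
disks meet each other only at $\beta\cap\mu$, they meet $R$ only along their
boundaries, and they miss $F$, $\Delta_a$ and $\Delta_b$.

The normal bundle of $R$ is trivialized by the radial direction of $D^2$ and
the normal direction of $b'$ in $G$. The disk $\Gamma_\beta$ leaves $R$ in the
first direction, and $\Gamma_\mu$ leaves it in the second. Hence they are caps
for $\beta$ and $\mu$ on the surface $A$.

We claim that both caps have framing $-1$. The normal bundle of $\beta$ in the
three-manifold $G\times\partial D'$ is trivialized by its normal direction in
$G\times\{p_{b'}\}$ and its normal direction in $R$. These two directions
therefore define the same framing, and so $\Gamma_\beta$ has the same framing
as $\Delta_{b'}$, which is $-1$. To push off $\Gamma_\mu$, move $\gamma$ to a
parallel arc $\gamma'$ which ends on $b'$ and starts at a point $x_0'$. Move
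$E$ to a sphere $E'$ which meets $G\times D^2$ in $\{x_0'\}\times D^2$. The
annuli $\gamma\times\partial D'$ and $\gamma'\times\partial D'$ are disjoint,
so the framing of $\Gamma_\mu$ is $E\cm E'=-1$. This proves the claim.

Apply Lemma~\ref{lemma:Ball} to the surface $A$ and the curves $\beta$ and
$\mu$, with $J$ the unknot and $t=-1$. We get a ball $B$, disjoint from $F$ and
$\Delta_b$, which meets $A$ in a once-punctured torus whose boundary is the
knot $T\subset\partial B$. As $A$ has genus one, $A-\operatorname{int}B$ is an
annulus from $a$ to this knot. Near $F$ it agrees with $\Delta_a$. After we
shrink the tubular neighborhood of $F$, this annulus and $B$ form a cap knotted
by $T$. Its framing is $+1$, by Equation~\eqref{eq:Framing}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Annulus}.}
Suppose first that $J=T$. Blow up $1-t$ interior points on the annulus of the
cap from Proposition~\ref{prop:Cap}, away from the tubular neighborhood of $F$,
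and pass to the proper transform. This lowers the framing of the cap from $1$
to $t$. The surface $F$ is unaffected. It now lies in
$V'=B^4\#(3-t)\CPbar$, and its class is still $-e_1-e_2$.

Apply Lemma~\ref{lemma:Ball} to the curves $a,b\subset F$, using this cap for
$a$ and the cap $\Delta_b$ for $b$. We get a ball $B'$ in the interior of $V'$
which meets $F$ in a once-punctured torus bounded by $\Wh_t(T)$. Any two
orientation-preserving embeddings of a ball in $V'$ are isotopic, so
$V'-\operatorname{int}B'$ is diffeomorphic to $W_{3-t}$. Since $F$ has genus
one, $F-\operatorname{int}B'$ is an annulus from $\Wh_t(T)$ to $T$. Its class
is $-e_1-e_2$.

Now let $J\succeq T$ be arbitrary. The crossing changes trace out an immersed
annulus in $S^3\times[0,1]$ from $J$ to $T$, all of whose double points are
negative. Blowing them up gives a null-homologous embedded annulus from $J$ to
$T$ in some $W_l$. Because it is null-homologous, it has a tubular neighborhood
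$(S^1\times D^2)\times[0,1]$ which induces the Seifert framing at both ends.
The product of the $t$-twisted Whitehead pattern with $[0,1]$ is then a
null-homologous annulus in $W_l$ from $\Wh_t(J)$ to $\Wh_t(T)$. We finish by
composing it with the annulus already constructed. \hfill$\Box$

\section{The Relation}
\label{sec:Relation}

We prove Theorem~\ref{thm:Relation} by cutting out a neighborhood of the disk
and replacing it with the complement of a cuspidal cubic. (For the role of such
complements as definite fillings of surgeries on the trefoil,
see~\cite{GollaScaduto}.) The replacement raises the dimension of the moduli
space, and the increase is absorbed by a power of $U$. This is the mechanism
behind the rational blowdown formula of Fintushel and Stern~\cite{FSrational}
and the relations of Ozsv\'ath and Szab\'o~\cite{OSz}. The gluing statement
which we need is standard. We include its derivation from the results of
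Kronheimer and Mrowka~\cite{KM}.

\begin{prop}
\label{prop:Gluing}
Let $Y$ be a rational homology three-sphere with a metric of positive scalar
curvature. Let $N_0$ and $N_1$ be compact four-manifolds with boundary $Y$ and
$b_1=b_2^+=0$. Let $W$ be a compact four-manifold with boundary $-Y$ and
$b_2^+(W)>1$. For $i=0,1$, let $\spinc_i$ be a $\SpinC$ structure on
$M_i=N_i\cup_YW$, and suppose that $\spinc_0$ and $\spinc_1$ agree on $W$. If
$d(\spinc_0)$ and $d(\spinc_1)$ are even and
$d(\spinc_1)\geq d(\spinc_0)\geq 0$, then
$$\SW_{M_1}(\spinc_1)=\pm\SW_{M_0}(\spinc_0).$$
\end{prop}

\begin{proof}
Let $\spinct$ be the common restriction to $Y$. We deal only with homogeneous
elements, so we ignore completions. Since $Y$ has positive scalar curvature,
the natural map
$$\HMhat(Y,\spinct)\longrightarrow\HMbar(Y,\spinct)$$
is identified with the inclusion
$\Z[U]\subset\Z[U,U^{-1}]$, see~\cite[Section~36.1]{KM}.

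Remove a ball from $N_i$ to get a cobordism from $S^3$ to $Y$. Let
$\phi_i\in\HMhat(Y,\spinct)$ be the image of the generator of $\HMhat(S^3)$
under this cobordism, in the $\SpinC$ structure $\spinc_i|_{N_i}$. A cobordism
between rational homology spheres with $b_1=b_2^+=0$ induces an isomorphism on
$\HMbar$ in each $\SpinC$ structure~\cite[Section~39.1]{KM}. So each $\phi_i$
is a power of $U$, up to sign. Up to a constant which does not depend on $i$,
the grading of $\phi_i$ is
$$\frac{c_1(\spinc_i|_{N_i})^2-2\chi(N_i)-3\sigma(N_i)}{4}.$$
The grading of $\phi_1$ therefore exceeds that of $\phi_0$ by
$d(\spinc_1)-d(\spinc_0)$. Since $U$ has degree $-2$, it follows that
\begin{equation}
\label{eq:SameElement}
U^{d(\spinc_0)/2}\phi_0=\pm\,U^{d(\spinc_1)/2}\phi_1.
\end{equation}

Because $b_2^+(W)>1$, the manifold $W$ with its $\SpinC$ structure determines a
homomorphism $\lambda\colon\HMhat(Y,\spinct)\to\Z$ for which
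$$\SW_{M_i}(\spinc_i)=\pm\lambda\big(U^{d(\spinc_i)/2}\phi_i\big),$$
see~\cite[Sections~3.5 and~3.6]{KM}. In general this pairing is a sum over the
$\SpinC$ structures on $M_i$ with given restrictions to the two pieces. Here
the sum has a single term, since $H^1(Y;\Z)=0$. The proposition now follows
from Equation~\eqref{eq:SameElement}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Relation}.}
Blow up an interior point of $D$, and pass to the proper transform. This lowers
$[D]\cm[D]$ by one. For a suitable sign in the blow-up formula, it raises
$|\langle c_1(\spinc),[D]\rangle|$ by one. It does not change $b_1$, $b_2^+$ or
$d(\spinc)$, and it changes the invariant at most by a sign. So we may assume
that
$$[D]\cm[D]=-8\qquad\text{and}\qquad
n=|\langle c_1(\spinc),[D]\rangle|\geq 8.$$
Note that $n$ is even. As in Section~\ref{sec:Exotic}, the disk gives a
decomposition $X=N\cup_YW$, where $N=-X_8(T)$ and $Y=\partial N$. Up to
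orientation, $Y$ is $8$-surgery on $T$. This is a Seifert fibered rational
homology sphere over $S^2$ with exceptional fibers of orders $2,2,3$,
see~\cite{Moser}. It is therefore a spherical space form, and it has positive
scalar curvature.

Let $Z=\CP\#\CPbar$, with its standard basis $h,e$. Let $C\subset Z$ be the
proper transform of a cuspidal cubic which has been blown up at a smooth point.
Then $[C]=3h-e$ and $[C]\cm[C]=8$. The curve $C$ is a sphere whose only
singularity is a cone on $T$, so its regular neighborhood is $X_8(T)=-N$. Let
$P$ be the complement of the interior of this neighborhood. Then
$\partial P=Y$, and
$$b_1(P)=b_1(N)=0,\qquad\chi(P)=\chi(N)=2,\qquad
\sigma(P)=\sigma(N)=-1.$$
In particular, $P$ and $N$ are both negative definite of rank one. Set
$$X'=P\cup_YW.$$
This manifold has the same Betti numbers and signature as $X$.

It remains to choose $\spinc'$. Define odd integers $x$ and $y$ by
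$$(x,y)=\begin{cases}
\big((n+1)/3,\ 1\big)&\text{if }n\equiv 2\pmod 6,\\
\big((n-1)/3,\ -1\big)&\text{if }n\equiv 4\pmod 6,\\
\big((n+3)/3,\ 3\big)&\text{if }n\equiv 0\pmod 6.
\end{cases}$$
In each case $3x-y=n$, and $x>|y|$ because $n\geq 8$. Let $\spinct$ be the
$\SpinC$ structure on $Z$ whose first Chern class is Poincar\'e dual to
$\pm(xh-ye)$. We choose the sign so that $c_1(\spinct)$ and $c_1(\spinc)$ take
the same value on a generator of $H_2(N)$. Since $H^2(N;\Z)$ has no torsion,
$\spinct|_{-N}$ and $\spinc|_N$ then correspond under reversal of orientation.
So they agree on $Y$, and we can glue $\spinct|_P$ to $\spinc|_W$ to obtain a
$\SpinC$ structure $\spinc'$ on $X'$.

Squares of rational cohomology classes are additive along $Y$. Thus
$$c_1(\spinc|_N)^2=-\frac{n^2}{8}\qquad\text{and}\qquad
c_1(\spinct|_P)^2=x^2-y^2-\frac{n^2}{8},$$
and consequently
$$d(\spinc')-d(\spinc)=\frac{x^2-y^2}{4}.$$
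This is a positive even integer, since $x$ and $y$ are odd and $x>|y|$. Also,
$d(\spinc)$ is even and non-negative, because $\spinc$ is a basic class, and
$b_2^+(W)=b_2^+(X)>1$. Proposition~\ref{prop:Gluing}, with $N_0=N$ and $N_1=P$,
now gives $\SW_{X'}(\spinc')=\pm\SW_X(\spinc)$. \hfill$\Box$

\end{document}
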